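\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\vGBS}{$vGBS$\xspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Dehn functions and conjugacy problem\\ in graphs of free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fundamental groups of finite graphs of finitely generated free abelian groups. We prove that no algorithm separates those with quadratic Dehn function and solvable multiple conjugacy problem from those with exponential Dehn function and unsolvable conjugacy problem. The Dehn functions of these groups include $n^\alpha$ for every algebraic $\alpha\geq 2$ and $\exp(n^\beta)$ for every rational $0<\beta<1$. We also characterize the groups of this class whose Dehn function is exponential.
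\end{abstract}

\section{Introduction}

A \vGBS \textit{decomposition} is a finite connected graph of groups $\Gamma$ in which every vertex and edge carries a free abelian group of finite rank. Its fundamental group $G$ is a \vGBS \textit{group}. We denote by $\delta_G$ the Dehn function of $G$. As usual, $f\preceq g$ means that $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ means that $f\preceq g\preceq f$.

The word problem is uniformly solvable in these groups. Beeker \cite[Theorem 1.2]{Be} solved the multiple conjugacy problem for all tuples which generate a non-elliptic subgroup. On the other hand, Bogopolski, Martino and Ventura \cite{BMV} found \vGBS groups in which conjugacy of elliptic elements is undecidable. The conjugacy classes of elliptic elements and the Dehn function both depend on the way vectors travel through the edge groups, which leads to the following problem.

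\begin{problem}\label{pb}
Which functions are Dehn functions of \vGBS groups? Can one tell from $\Gamma$ how fast $\delta_G$ grows, or whether the conjugacy problem of $G$ is solvable?
\end{problem}

For $G=\Z^d\rtimes_A\Z$, the Dehn function is polynomial or exponential, and is read from the Jordan form of $A$ \cite{BP,BG}. In fact the Dehn function of every polycyclic group is polynomially bounded or exponential \cite{CT}. Using vertex groups $\Z^2$ and cyclic edge groups, Brady and Bridson \cite{BB}, and then Brady, Bridson, Forester and Shankar \cite{BBFS}, obtained the functions $n^\alpha$ for a dense set of exponents $\alpha\geq2$. These exponents are quotients of logarithms of algebraic numbers, so none of them is an irrational algebraic number. General upper bounds for graphs of groups are studied in \cite{LW}.

Our first result answers the second question of problem \ref{pb} negatively.

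\begin{theorem}\label{thund}
From a two-counter machine $M$ one can compute a \vGBS decomposition, with all vertex groups of rank $56$, whose fundamental group $G_M$ has the following properties.
\begin{enumerate}
\item If $M$ does not halt when started with zero counters, then $G_M$ has quadratic Dehn function and solvable multiple conjugacy problem.
\item If $M$ halts, then $G_M$ contains $BS(1,2)$, has exponential Dehn function, and has unsolvable conjugacy problem.
\end{enumerate}
\end{theorem}

Thus one cannot decide whether the Dehn function of a \vGBS group is quadratic, polynomially bounded or exponential. The decompositions with quadratic Dehn function are not even recursively enumerable, and neither are those with solvable conjugacy problem.

The second result concerns the first question. A real number $x$ is \textit{logspace computable} if some Turing machine, given $r$ in unary, writes a $2^{-r}$-approximation of $x$ using work space $O(\log r)$. Algebraic numbers, $\pi$ and $e$ have this property \cite{DP,HAB}.

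\begin{theorem}\label{threal}
Each of the following functions is equivalent to the Dehn function of a \vGBS group.
\begin{enumerate}
\item The function $n^\alpha$, where $\alpha\geq 2$ is logspace computable.
\item The function $e^{h(n)}$, where $h:[1,\infty)\to[1,\infty)$ is non-decreasing and satisfies two conditions:
\begin{itemize}
\item for some $\eta>0$ and for large $n$, the ratio $h(n)/n^\eta$ is non-decreasing and the ratio $h(n)/n^{1-\eta}$ is non-increasing;
\item an integer $a_m=\log_2h(2^m)+O(1)$ can be computed in space $O(m)$ and time polynomial in $m$.
\end{itemize}
\end{enumerate}
\end{theorem}

For instance $n^{\sqrt5}$, $n^\pi$ and $e^{\sqrt n}$ all occur. In particular there is no dichotomy between polynomial and exponential Dehn functions. These functions were known to be Dehn functions of finitely presented groups, by the $S$-machine constructions of Sapir, Birget and Rips \cite{SBR} and of Olshanskii \cite{Ol}, which need weaker computability assumptions. The point here is that a single splitting with abelian vertex groups is enough.

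Although it is undecidable, exponential growth has an algebraic characterization. Let $g$ be a hyperbolic element and $v$ a vertex of its axis. Conjugation by $g$ is a partially defined linear map of $G_v\otimes\Q$. Its restriction to the largest subspace that it maps onto itself is the \textit{modulus} of $g$, introduced in \cite[Section 6]{Be}.

\begin{theorem}\label{thexp}
Let $G$ be a \vGBS group. If the modulus of some hyperbolic element has a complex eigenvalue of absolute value different from $1$, then $\delta_G\simeq e^n$. Otherwise $\delta_G(n)\leq e^{o(n)}$.
\end{theorem}

We prove this theorem in section \ref{secmod}. It is an analogue, for partially defined maps, of the theorem of Berger and Wang \cite{BW} that the growth of products of matrices is detected by periodic products.

Here is the idea behind theorem \ref{thund}. A decomposition is essentially a finite family of partial linear isomorphisms. It is not hard to make such a family compute, as the modular machines of \cite{AC} do. The difficulty is that elements of a vertex group can also be added, and sums of configurations create shortcuts in the group which correspond to no computation. To control all of them, we look for norms on the vertex spaces that are preserved by all edge maps. (For semigroups of matrices, the existence of a non-expanded norm is undecidable \cite{BT}, but our maps must be isometries.)

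In section \ref{secmach} we add to the counters of a machine a \textit{reservoir}, a vector which supplies or absorbs Euclidean length, so that each instruction is almost a Euclidean isometry. The group $O_m(\Z[\frac12])$ acts on the reservoir and makes its direction irrelevant. Exactly invariant norms are obtained by perturbing the Euclidean norm, the perturbation at a configuration being the real number which the machine prints in the future. Comparing this number with $0$ gives theorem \ref{thund} (section \ref{secund}). Printing the digits of $2^\alpha$ gives the first part of theorem \ref{threal} (section \ref{secpow}). The second part uses a different machine and a shadowing argument (section \ref{secint}).

All our examples have some edge groups of infinite index in the adjacent vertex groups. We make no claim of undecidability for decompositions of constant rank.

\section{Preliminaries}

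\subsection{Conventions}

The letters $C$ and $c$ denote positive constants which may change from line to line, and $|\cdot|$ is the Euclidean norm.

\paragraph{Linear description of a decomposition}
An oriented edge $e$ goes from $o(e)$ to $o(\bar e)$. We write $G_v=\Z^{d_v}$ and $V_v=\R^{d_v}$. The edge $e$ gives a subgroup $A_e\subset G_{o(e)}$ and an isomorphism $\varphi_e:A_e\to A_{\bar e}$ with inverse $\varphi_{\bar e}$. We extend $\varphi_e$ to the real span $D_e$ of $A_e$.

Conversely, a graph with rational isomorphisms $\varphi_e:D_e\to D_{\bar e}$ between rational subspaces defines a decomposition, by taking $A_e=G_{o(e)}\cap\varphi_e^{-1}(G_{o(\bar e)})$. All our examples are given in this way. If a graph is disconnected, we connect it by edges with $D_e=0$.

For a path $\gamma=e_1\dots e_k$ in $\Gamma$, let $\varphi_\gamma=\varphi_{e_k}\circ\dots\circ\varphi_{e_1}$, with its natural domain. Two vectors are \textit{connected} if some $\varphi_\gamma$ sends one to the other. The fixed set of an elliptic subgroup in the Bass-Serre tree $\mathcal T$ is connected, and the vertex groups are abelian. Hence two tuples, each contained in a vertex group, are conjugate in $G$ if and only if one passes from the first to the second by a sequence of the group isomorphisms $\varphi_e:A_e\to A_{\bar e}$.

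\paragraph{Vertex words}
Let $\mathcal X$ be the following $2$-complex. For every $v$, take the standard presentation complex of $G_v$. For every pair $\{e,\bar e\}$, add a $1$-cell $t_e=t_{\bar e}^{-1}$ from $o(e)$ to $o(\bar e)$, and $2$-cells expressing $t_e^{-1}at_e=\varphi_e(a)$ for $a$ in a basis of $A_e$. Then $\pi_1\mathcal X=G$, and we compute $\delta_G$ in $\mathcal X$.

A \textit{vertex word} is an edge loop of $\mathcal X$ based at some $v$ which represents an element of $G_v$, its \textit{value}. Cut its image in $\mathcal T$ at the returns to the initial vertex. This shows that it is a concatenation of \textit{pieces}, each of which is a letter of $G_v$ or a word $t_e^{-1}w't_e$, where $w'$ is a vertex word with value in $A_e$.

For $x\in V_v$, let $\ell(x)$ be the minimum of $\operatorname{length}(w)+\|x-a\|_1$ over all vertex words $w$ at $v$, where $a$ is the value of $w$. For $x\in G_v$ this is the least length of a vertex word with value $x$. Since $A_e$ is cocompact in $D_e$, we have
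\begin{equation}\label{eqell}
\ell(x+y)\leq\ell(x)+\ell(y),\qquad \ell(x)\leq C|x|,\qquad \ell(\varphi_ex)\leq \ell(x)+C\quad(x\in D_e).
\end{equation}
Let $\Delta(n)$ be the maximum of $1$ and of the norms of the values of vertex words of length at most $n$. By induction on the length, $\Delta(n)\leq e^{Cn}$.

\subsection{Isoperimetric generalities}

The first lemma adapts the area estimate of \cite{BB} to arbitrary ranks.

\begin{lemma}\label{upper}
If $\Delta(n)\leq F(n)$ for $n\geq1$ and $F(n)/n$ is non-decreasing, then $\delta_G\preceq F^2$. In particular $\delta_G(n)\preceq n^2\Delta(n)^2\preceq e^n$.
\end{lemma}

\begin{proof}
For $x\in\Z^d$, choose a geodesic word $\sigma(x)$ which follows the segment $[0,x]$ monotonically, at distance bounded in terms of $d$. Two paths with the same endpoints which follow a segment monotonically at bounded distance bound a diagram of linear area. Hence $\sigma(x)\sigma(y)\sigma(x+y)^{-1}$ has area at most $C|x||y|$: absorb the letters of the shorter word into the longer one, one at a time. For $x\in A_e$, the loop $t_e^{-1}\sigma(x)t_e\sigma(\varphi_ex)^{-1}$ has area at most $C|x|$: compare both words with the word $\sigma(x)$ formed in the basis of $A_e$, and use one corridor.

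We show by induction that, for $K$ large, $w\sigma(x)^{-1}$ has area at most $KF(n)^2$ whenever $w$ is a vertex word of length $n$ and value $x$. Put $F(0)=0$. The case $n\leq1$ is trivial. If $w$ is the product of two shorter vertex words of lengths $n_1$ and $n_2$, the area is at most
$$KF(n_1)^2+KF(n_2)^2+CF(n_1)F(n_2)\leq K(F(n_1)+F(n_2))^2\leq KF(n)^2.$$
If $w=t_e^{-1}w't_e$, it is at most $KF(n-2)^2+CF(n)$. This suffices because $F(n)^2-F(n-2)^2\geq 2F(n)^2/n\geq2F(n)$. The lemma is the case $x=0$.
\end{proof}

\begin{lemma}\label{lower}
Let $v$ be a vertex of $\Gamma$, and compute $\ell$ in $\Gamma$.
\begin{enumerate}
\item Let $G'$ be obtained by adding at $v$ a loop which carries the identity of $G_v$. Then $\delta_{G'}(2\ell(x)+2)\geq|x|$ for all $x\in G_v$.
\item Let $b$ be a basis vector of $G_v$. Let $G'$ be obtained by adding a vertex with group $\Z^2$, and two edges which send $(1,0)$ and $(0,1)$ to $b$. Then $\delta_{G'}(4\ell(jb)+8)\geq j^2$ for all $j\in\N$.
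\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $w$ be a shortest vertex word for $x$, and $t$ the new letter. In a diagram for $[w,t]$, the two letters $t^{\pm1}$ are joined by a corridor whose sides represent $x$.

2. Conjugate a shortest word for $jb$ by the two new edges. We get words $w_1$ and $w_2$ with values $(j,0)$ and $(0,j)$. The universal cover is the union of a plane $\Pi$, corresponding to the new vertex, and of branches attached to $\Pi$ along lines. Retract each branch onto its line. Then $[w_1,w_2]$ is sent to a loop which winds once around $j^2$ squares of $\Pi$, and all $2$-cells outside $\Pi$ are sent into the $1$-skeleton. So every filling uses these squares.
\end{proof}

A \textit{$B$-pseudo-orbit} along a path $e_1\dots e_m$ is a sequence of vectors $x_0,\dots,x_m$ with $x_{i-1}\in D_{e_i}$ and $|x_i-\varphi_{e_i}x_{i-1}|\leq B$ for all $i$.

\begin{lemma}\label{pseudo}
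Let $n\geq2$ and $B=n\Delta(n/2)$. The value of a vertex word of length at most $n$ is the last term of a $B$-pseudo-orbit with $m\leq n$ and $|x_0|\leq B$.
\end{lemma}

\begin{proof}
If all pieces are letters, take $m=0$. Otherwise select a longest piece $t_e^{-1}w't_e$. The other pieces have length at most $n/2$, so the sum of their values has norm at most $B$. Continue with $w'$.
\end{proof}

Let $0<p\leq1$. A \textit{$p$-norm} is a continuous function $N$, positive outside $0$, such that $N(sx)=|s|N(x)$ and $N^p$ is subadditive. Every norm is a $p$-norm. A family of $p$-norms on the spaces $V_v$ is \textit{invariant} if it is preserved by all maps $\varphi_e$.

\begin{proposition}\label{norms}
If $\Gamma$ has an invariant family of $p$-norms, then $\delta_G\preceq n^{2/p}$, and the multiple conjugacy problem of $G$ is solvable for all tuples.
\end{proposition}

\begin{proof}
By induction, the value $x$ of a vertex word of length $n$ satisfies $N(x)^p\leq Cn$. So $\Delta(n)\leq Cn^{1/p}$, and lemma \ref{upper} applies.

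By \cite{Be} we can decide whether a tuple generates an elliptic subgroup, and decide conjugacy if it does not. Given two elliptic tuples, conjugate each into a vertex group by an exhaustive search. Then apply the group isomorphisms $\varphi_e$ to the first tuple in all possible ways. Only finitely many tuples appear, since their entries are lattice vectors on which $N$ is bounded. It remains to look for the second tuple among them.
\end{proof}

\section{Moduli and exponential Dehn functions}\label{secmod}

Call $\Gamma$ \textit{expanding} if there are a closed path $\gamma$ and a subspace $W$ of the domain of $\varphi_\gamma$ such that $\varphi_\gamma W=W$ and $\varphi_\gamma|_W$ has an eigenvalue off the unit circle. Cancelling a subpath $e\bar e$ only extends $\varphi_\gamma$, and a cyclic permutation of $\gamma$ conjugates $\varphi_\gamma|_W$. So we may take $\gamma=e_1\dots e_k$ non-empty and cyclically reduced, and then $t_{e_1}\cdots t_{e_k}$ is hyperbolic. Conversely, the modulus of any hyperbolic element is a restriction of $\varphi_\gamma^{\pm1}$, where $\gamma$ is the projection of a fundamental domain of its axis. Hence the hypothesis of theorem \ref{thexp} says exactly that $\Gamma$ is expanding.

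\begin{proposition}\label{expanding}
If $\Gamma$ is expanding, then $\delta_G\simeq e^n$.
\end{proposition}

\begin{proof}
The upper bound is in lemma \ref{upper}. Take $\gamma=e_1\dots e_k$ cyclically reduced and based at $v$, with an eigenvalue $|\lambda|>1$ on $W$. Say that $e$ is \textit{onto} if $A_{\bar e}=G_{o(\bar e)}$. If all $e_i$ are onto, then $\varphi_\gamma^{-1}$ is a non-singular integer matrix with eigenvalue $\lambda^{-1}$. It therefore also has an eigenvalue of absolute value greater than $1$. After reversing and cyclically permuting $\gamma$ if necessary, we are in one of two cases:
\begin{itemize}
\item[(a)] $\varphi_\gamma|_W$ has an eigenvalue $|\lambda|>1$, and $e_k$ is not onto;
\item[(b)] all $e_i$ and $\bar e_i$ are onto, and both $\varphi_\gamma$ and $\varphi_\gamma^{-1}$ have eigenvalues of absolute value greater than $1$.
\end{itemize}

Extend $(e_i)$ periodically. Choose $x_0\in W$ with $|\varphi_\gamma^nx_0|\geq c|\lambda|^n$ for all $n\geq 0$, put $x_i=\varphi_{e_i}x_{i-1}$, and choose $a_i\in A_{e_{i+1}}$ at bounded distance from $x_i$. Define
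$$u_0=\sigma(a_0),\qquad u_i=t_{e_i}^{-1}u_{i-1}t_{e_i}\,\sigma(a_i-\varphi_{e_i}a_{i-1}),\qquad w=t_{e_k}^{-1}u_{kn-1}t_{e_k}.$$
The word $u_i$ has value $a_i$. So $w$ has length $O(n)$, and its value $b$ satisfies $|b|\geq c|\lambda|^n-C$. In $\mathcal T$, the word $w$ goes out along a geodesic and comes back. Let $\tilde e$ be the first edge of this geodesic.

In a van Kampen diagram, corridors pair the crossings of $\tilde e$ by the boundary loop in one direction with the crossings in the other direction. If two paired crossings take place at points $y,y'\in G_v$, their corridor has at least $c|y-y'|$ cells.

In case (a), choose a letter $g\in G_v\setminus A_{\bar e_k}$. Then $g\tilde e\neq\tilde e$, so the loop $wgw^{-1}g^{-1}$ crosses $\tilde e$ only at $0$ and at $b$. Its area is at least $c|b|$.

In case (b), construct in the same way a word $w'$, of value $b'$, from the reverse of $\gamma$. It does not cross $\tilde e$, because $e_1\neq\bar e_k$. The loop $ww'w^{-1}w'^{-1}$ crosses $\tilde e$ outwards at $0$ and $b+b'$, and inwards at $b$ and $b'$. Its area is at least $c\min(|b|,|b'|)$.

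In both cases a loop of length $O(n)$ has area exponential in $n$.
\end{proof}

\begin{lemma}\label{ergodic}
Assume that $\Gamma$ is not expanding, and let $\eps>0$. There is $r\geq1$ such that $|\varphi_\gamma x|\leq e^{\eps r}|x|$ for every path $\gamma$ of length $r$ and every $x$ in the domain of $\varphi_\gamma$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Omega$ be the compact space of sequences $(e_i,u_i)_{i\in\Z}$, where $(e_i)$ is a path, $u_i\in D_{e_i}$ is a unit vector, and $u_{i+1}=\varphi_{e_i}u_i/|\varphi_{e_i}u_i|$. Let $S$ be the shift, and let $f=\log|\varphi_{e_0}u_0|$, a continuous function. There are arbitrarily long finite sequences of this kind on which $f$ has average at least $\eps$. Extend them arbitrarily in the full shift on the compact set of pairs $(e,u)$. A weak limit of their empirical measures is invariant and supported on $\Omega$. Taking an ergodic component, we get an ergodic probability measure $\mu$ on $\Omega$ with $\int f\,d\mu\geq\eps$.

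For $\omega\in\Omega$, let $W(\omega)\subset V_{o(e_0)}$ be the space of vectors which can be carried along the whole path $(e_i)$, in both directions. It contains $u_0$, and $\varphi_{e_0}W(\omega)=W(S\omega)$. It is a rational subspace, so it takes countably many values. Hence some value $W\subset V_v$ is taken with positive probability. By Birkhoff's theorem, there is $\omega$ with $W(\omega)=W$ such that the averages of $f$ along its orbit tend to $\int f\,d\mu$, and such that the times $0=n_0<n_1<\cdots$ of return to the value $W$ have $n_k/k$ convergent. In particular $\max_{j\leq k}(n_j-n_{j-1})=o(k)$. Let $g_j\in GL(W)$ be the map along the path from time $n_{j-1}$ to time $n_j$. For large $k$,
\begin{equation}\label{eqgrowth}
\|g_k\cdots g_1\|\geq e^{\eps k/2},\qquad \max_{j\leq k}\|g_j\|\leq e^{o(k)}.
\end{equation}

Let $H$ be the group generated by the $g_j$. Its elements are restrictions of maps $\varphi_\gamma$, so their eigenvalues lie on the unit circle. We now use a classical argument (see \cite{CG}). On a composition factor of the $H$-module $W\otimes\mathbb C$, the traces of $H$ are bounded. By Burnside's theorem $H$ spans the full matrix algebra of this factor. As the trace form is non-degenerate, $H$ is bounded on the factor. So in a suitable basis $H$ is block upper triangular, with uniformly bounded diagonal blocks.

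Write each $g_j$ as the sum of its block diagonal and strictly upper triangular parts, and expand $g_k\cdots g_1$. With $d=\dim W$, every non-zero term has fewer than $d$ strictly triangular factors, and the products of consecutive diagonal factors are bounded. Therefore $\|g_k\cdots g_1\|\leq (Ck\max_{j\leq k}\|g_j\|)^d\leq e^{o(k)}$. This contradicts \eqref{eqgrowth}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thexp}]
By proposition \ref{expanding}, we may assume that $\Gamma$ is not expanding. Fix $\eps>0$, and take $r$ from lemma \ref{ergodic}. Given a path of length $r$, consider the linear map which sends a sequence $(x_0,\dots,x_r)$ with $x_{i-1}\in D_{e_i}$ to its errors $x_i-\varphi_{e_i}x_{i-1}$. Its kernel consists of the true orbits. So every $B$-pseudo-orbit is within $CB$ of a true orbit. As there are finitely many paths of length $r$, we get $|x_r|\leq e^{\eps r}|x_0|+CB$, with $C$ depending on $\eps$.

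Applying this repeatedly to the pseudo-orbit of lemma \ref{pseudo} gives $\Delta(n)\leq Cn^2e^{\eps n}\Delta(n/2)$. Hence $\log\Delta(n)\leq 2\eps n+O(\log^2n)$. Since $\eps$ is arbitrary, lemma \ref{upper} concludes the proof.
\end{proof}

\section{Counter machines and invariant norms}\label{secmach}

\subsection{Rational rotations}

Let $R=\Z[\frac12]$. A vector of $R^n$ is \textit{unimodular} if its coordinates generate the unit ideal. Every positive $r\in R$ is the squared norm of a unimodular vector of $R^5$, since $r-4^{-a}$ is a sum of four squares of $R$ for large $a$. The next lemma is a standard application of strong approximation.

\begin{lemma}\label{rotations}
Let $n\geq6$. The group $O_n(R)$ is finitely generated, and $SO_n(R)$ is dense in $SO(n)$. Two unimodular vectors of $R^n$ with the same norm lie in the same $O_n(R)$-orbit.
\end{lemma}

\begin{proof}
$S$-arithmetic subgroups of reductive groups over $\Q$ are finitely generated \cite[Theorem 5.11]{PR}. A quadratic space of dimension at least $5$ is isotropic over $\Q_2$, so its spin group has strong approximation away from the prime $2$ (\cite[Theorem 7.12]{PR}, see also \cite[104:4]{OM}). This gives the density.

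Let $x,x'$ be unimodular with $|x|=|x'|$. Choose $g\in O_n(\Q)$ with $gx=x'$. By Witt's theorem over local rings \cite[\S4]{Kn}, for each odd prime $p$ there is $g_p\in O_n(\Z_p)$ with $g_px=x'$. We take $g_p=g$ for almost all $p$. Put $W=x^\perp\subset\Q^n$, identify $O(W)$ with the stabilizer of $x$, and let $K_p$ be the stabilizer of $x$ in $O_n(\Z_p)$. It suffices to find $h\in O(W)$ which lies in all the cosets $g^{-1}g_pK_p$. Indeed, $gh$ then belongs to $O_n(R)$ and sends $x$ to $x'$.

The vector $x$ lies in a sublattice of $\Z_p^n$ of rank at most $2$ with unit determinant. The orthogonal complement of this sublattice represents all units, so $K_p$ contains reflections of every unit spinor norm. In particular the coset $g^{-1}g_pK_p$ has a representative $h_p$ of determinant $1$, with $h_p=1$ for almost all $p$. Let $a$ be the product of the odd primes $p$ at which the spinor norm of $h_p$ has odd valuation. The space $W$ represents all positive rationals, so some $h_0\in SO(W)$ has spinor norm $a$. Each $h_0^{-1}h_p$ has unit spinor norm. Hence each coset $h_0^{-1}h_pK_p$ meets the spinor kernel, and almost all of them equal $K_p$. Strong approximation for $W$ gives $h_1\in SO(W)$ in all these cosets, and we take $h=h_0h_1$.
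\end{proof}

\subsection{The decomposition associated to a machine}

A \textit{printing machine} $P$ has finitely many states and $k\geq1$ counters with values in $\N$. Each state $q$ carries at most one instruction, of one of three kinds:
\begin{itemize}
\item increase counter $i$ and go to $q'$;
\item if counter $i$ is zero go to $q'$, otherwise decrease it and go to $q''$;
\item print an integer $d$, with $|d|\leq17$, and go to $q'$.
\end{itemize}
A \textit{configuration} is a pair $\kappa=(q,j)$ with $j\in\N^k$. If the run starting from $\kappa$ prints the finite or infinite sequence $d_1,d_2,\dots$, we put $\chi(\kappa)=\sum_rd_r16^{-r}$. Then $|\chi|\leq2$. For a step $\kappa\to\kappa'$, we have $\chi(\kappa)=(d+\chi(\kappa'))/16$ if it prints $d$, and $\chi(\kappa)=\chi(\kappa')$ if it does not print.

Let $U=\R\oplus(\R^6)^k$, with elements $u=(y,w_1,\dots,w_k)$. For $y\neq0$, define $\xi(u)\in[0,\infty)^k$ by
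$$\xi_i(u)=\log_4\left(1+3|w_i|^2/y^2\right).$$
Let $I_i$ be the partial linear map of $U$ which is defined when $w_i=(w',0)$ with $w'\in\R^5$, and which replaces $w_i$ by $(2w',y)$. It is injective and increases $\xi_i$ by $1$. Let $Z_i$ be the identity of the subspace $\{w_i=0\}$.

Put $m=6k+7$ and $V=U\oplus\R^m$. In a vector $x=(u;z)\in V$, the component $z$ is the \textit{reservoir}. We call $|x|^2$ the \textit{energy} of $x$. Let $\eps\leq\frac14$ be a power of $2$, to be fixed in proposition \ref{invariant}. Given an injective partial linear map $L$ of $U$ and an integer $d$, an \textit{edge of type $(L,d)$} is an edge carrying the partial isomorphism of $V$
\begin{equation}\label{eqedge}
\left(u;\ z',\,Lu,\,\tfrac{d-1}{8}\eps y\right)\longmapsto\left(Lu;\ z',\,u,\,\tfrac{d+1}{8}\eps y\right).
\end{equation}
Here $u$ ranges over the domain of $L$, the number $y$ is its first coordinate, and $z'$ ranges over $\R^5$. This map increases the energy by $d\eps^2y^2/16$.

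The decomposition $\Gamma(P)$ has one vertex for each state, with vector space $V$. At each vertex there are loops carrying a fixed finite generating set of $O_6(R)^k\times O_m(R)$, which acts on $w_1,\dots,w_k$ and $z$. The instruction of a state $q$ gives the following edges.
\begin{itemize}
\item An increase gives an edge of type $(I_i,0)$ from $q$ to $q'$.
\item A test gives an edge of type $(Z_i,0)$ from $q$ to $q'$, and an edge of type $(I_i^{-1},0)$ from $q$ to $q''$.
\item Printing $d$ gives an edge of type $(\frac14\mathrm{id},d)$ from $q$ to $q'$.
\end{itemize}

Choose a smooth function $\psi_0\geq0$ supported in $(-1,1)$ whose integer translates have sum $1$. For $\xi\in\R^k$ put $\psi(\xi)=\prod_i\psi_0(\xi_i)$, and define
$$F_q(\xi)=\sum_{j\in\N^k}\chi(q,j)\,\psi(\xi-j),\qquad N_q(x)^2=|x|^2+\eps^2y^2F_q(\xi(u)),$$
where the last term is $0$ if $y=0$. Note that $|F_q|\leq 2$ and $F_q(j)=\chi(q,j)$.

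\begin{proposition}\label{invariant}
There is a choice of $\eps$, depending only on $k$, for which the $N_q$ form an invariant family of norms on $\Gamma(P)$.
\end{proposition}

\begin{proof}
Put $f_q(u)=y^2F_q(\xi(u))$. The first two derivatives of $F_q$ are bounded in terms of $k$. We have $\xi_i=\log_4(y^2+3|w_i|^2)-\log_4y^2$, so the first derivatives of $\xi$ are $O(1/|y|)$ and the second ones are $O(1/y^2)$. Hence, on $\{y\neq0\}$,
$$|f_q|\leq2y^2,\qquad|\nabla f_q|\leq C|y|,\qquad\|\nabla^2f_q\|\leq C,$$
with $C$ depending only on $k$. The first two bounds show that $N_q^2$ is $C^1$ on $V$ and positive outside $0$. Choose $\eps$ with $C\eps^2\leq1$. The Hessian of $N_q^2$ is then positive on $\{y\neq0\}$. A line either meets $\{y=0\}$ at most once, or is contained in this hyperplane, where $N_q$ is Euclidean. So $N_q^2$ is convex on every line. It is also even and homogeneous of degree $2$, so $N_q$ is a norm.

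The loops preserve $y$, $\xi$ and the energy. An edge of type $(L,d)$ from $q$ to $q'$ preserves the norms if
$$f_q(u)=dy^2/16+f_{q'}(Lu)$$
on the domain of $L$. This is clear if $y=0$. Otherwise, observe that only the $j$ with $\|\xi-j\|_\infty<1$ contribute to $F_q(\xi)$. If $\xi_i=0$ they all have $j_i=0$, and if $\xi_i\geq1$ they all have $j_i\geq1$. For $L=I_i$, $Z_i$ or $I_i^{-1}$, the two sums therefore agree term by term, since non-printing steps preserve $\chi$. For a printing edge, $\sum_{j\in\N^k}\psi(\xi-j)=1$ on $[0,\infty)^k$ gives $F_q=(d+F_{q'})/16$ there. This is the required identity, since $L$ divides $y$ by $4$ and preserves $\xi$.
\end{proof}

A vector at the vertex $q$ \textit{encodes} $(q,j)$ if $y>0$ and $\xi(u)=j$. It is \textit{admissible} if moreover $y\in2^\Z$, each $w_i$ is zero or unimodular, and $z$ is unimodular. Let $[\kappa,y,E]$ be the set of admissible vectors which encode $\kappa$ and have first coordinate $y$ and energy $E$. By lemma \ref{rotations}, any two vectors of this set are connected. The set is non-empty if $y\in2^\Z$, $E\in R$, and
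\begin{equation}\label{eqenergy}
E\geq(k+3)\,4^Jy^2,
\end{equation}
where $J$ bounds the counters of $\kappa$. Indeed $|w_i|^2=(4^{j_i}-1)y^2/3$ belongs to $R$, and $E>|u|^2$.

\begin{lemma}\label{step}
Let $\kappa\to\kappa'$ be a step of $P$ and $e$ the corresponding edge. Let $x$ encode $\kappa$, with energy $E$ satisfying \eqref{eqenergy}, where $J$ bounds the counters of $\kappa$ and $\kappa'$.
\begin{enumerate}
\item There is $g\in SO(6)^k\times SO(m)$ such that $gx\in D_e$, and $\varphi_e(gx)$ encodes $\kappa'$.
\item If $x$ is admissible, it is connected to $[\kappa',y/4,E+d\eps^2y^2/16]$ if the step prints $d$, and to $[\kappa',y,E]$ if it does not print.
\end{enumerate}
Likewise, under \eqref{eqenergy}, a loop of type $(\frac12\mathrm{id},0)$ connects $[\kappa,y,E]$ to $[\kappa,y/2,E]$.
\end{lemma}

\begin{proof}
Let $(L,d)$ be the type of $e$. We first bring $u$ into the domain of $L$. For an increase, rotate $w_i$ to the form $(w',0)$. For a decrease we have $j_i\geq1$, and we rotate $w_i$ to the form $(2w',y)$, with $|w'|^2=(4^{j_i-1}-1)y^2/3$. In the other cases there is nothing to do.

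Both $|u|^2$ and $|Lu|^2$ are at most $(1+4^Jk/3)y^2$, and $|d-1|\eps/8\leq1$. By \eqref{eqenergy}, the number
$$E-|u|^2-|Lu|^2-\left(\tfrac{d-1}8\eps y\right)^2$$
is positive. Choose $z'\in\R^5$ with this squared norm, and rotate $z$ to the form required in \eqref{eqedge}. This proves the first point.

If $x$ is admissible, choose $w'\in R^5$ zero or unimodular, and $z'\in R^5$ unimodular. Both sides of \eqref{eqedge} are then admissible, and by lemma \ref{rotations} the left side is connected to $x$ through the loops. The same proof applies to the type $(\frac12\mathrm{id},0)$.
\end{proof}

\section{Undecidability}\label{secund}

\begin{proof}[Proof of theorem \ref{thund}]
Recall from \cite{Mi} that halting from zero counters is undecidable for two-counter machines. There is also a fixed two-counter machine $M_0$ for which the set $S$ of integers $j$ such that $M_0$ halts from $(j,0)$ is not recursive. We may assume $0\in S$.

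Let $q_0$ and $q_1$ be the initial states of $M$ and $M_0$. We form a printing machine $P$ with $k=4$ from disjoint copies of these two machines.
\begin{itemize}
\item The machine $M$ uses counters $1$ and $2$. Instead of halting, it empties them, prints $1$, and goes to $q_1$.
\item The machine $M_0$ uses counters $3$ and $4$. Instead of halting, it empties them and goes to $q_1$.
\end{itemize}
There is no other printing instruction. We obtain $\Gamma_M$ by adding to $\Gamma(P)$ a loop of type $(\frac12\mathrm{id},0)$ at $q_1$, and an edge from $q_1$ to $q_0$ carrying the identity of $\{w_1=w_2=0\}\subset V$. Here $\dim V=12k+8=56$. The number $\eps$ and the orthogonal matrices do not depend on $M$, so $\Gamma_M$ is computable from $M$. Let $G_M$ be its fundamental group.

\paragraph{The machine $M$ does not halt.}
Nothing is printed after a visit to $q_1$, so $N_{q_1}$ is Euclidean. Nothing is printed from a configuration $(q_0;0,0,j_3,j_4)$ either, so $N_{q_0}$ is Euclidean on $\{w_1=w_2=0\}$. The two new edges therefore preserve the norms of proposition \ref{invariant}. By proposition \ref{norms}, the multiple conjugacy problem is solvable and $\delta_{G_M}\preceq n^2$. As $G_M$ contains $\Z^2$, it is not hyperbolic, so its Dehn function is at least quadratic \cite{Bo}.

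\paragraph{The machine $M$ halts.}
Put $\kappa_j=(q_1;0,0,j,0)$. Let $C_j=7\cdot4^{J}$, where $J$ is the maximum of $j$ and of the counters during the run of $M$. Let $y\in2^\Z$ and $E\in R$ satisfy $E\geq C_jy^2$, and write $\sim$ for being connected. The new loop gives
\begin{equation}\label{eqhalf}
[\kappa_j,y,E]\sim[\kappa_j,y/2,E].
\end{equation}
We may also cross the new edge to $q_0$ and follow the run of $M$ back to $\kappa_j$, using lemma \ref{step}. Together with \eqref{eqhalf}, this gives
\begin{equation}\label{eqpump}
[\kappa_j,y,E]\sim[\kappa_j,y/4,E+\eps^2y^2/16]\sim[\kappa_j,y,E+\eps^2y^2/16].
\end{equation}
The difference of two elements of $R$ is an integer multiple of $\eps^2y^2/16$ as soon as $y$ is small enough. So \eqref{eqhalf} and \eqref{eqpump} imply:
\begin{center}
$(*)$\quad\textit{For fixed $j$, all sets $[\kappa_j,y,E]$ with $E\geq C_jy^2$ are connected to each other.}
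\end{center}

Choose $x_j\in[\kappa_j,1,C_j]$. By $(*)$, there is a closed path $\gamma$ with $\varphi_\gamma x_j=2x_j$. Thus $\Gamma_M$ is expanding, and its Dehn function is exponential by proposition \ref{expanding}.

All edge maps and their inverses preserve vectors with coordinates in $R$. So for a suitable $r$, the orbit of $a_j=2^rx_j$ along $\gamma$ is integral, and $a_j$ is conjugate to $2a_j$ in $G_M$. The data $x_j$, $\gamma$ and $r$ can be found by search, so $j\mapsto a_j$ is computable. We also obtain a morphism $BS(1,2)\to G_M$ which is injective on the subgroup $\Z[\frac12]$. It is injective, because every non-trivial normal subgroup of $BS(1,2)$ meets $\Z[\frac12]$ non-trivially.

It remains to show that $a_j$ is conjugate to $a_0$ if and only if $j\in S$.

If $j\in S$, the run from $\kappa_j$ reaches $\kappa_0$. By lemma \ref{step}, $[\kappa_j,1,E]\sim[\kappa_0,1,E]$ for large $E$. By $(*)$, the vectors $a_j$ and $a_0$ are connected. Hence $2^ra_j$ and $2^ra_0$ are conjugate for large $r$, and these elements are conjugate to $a_j$ and $a_0$ respectively.

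Conversely, call two configurations equivalent if their runs meet. This is an equivalence relation, since $P$ is deterministic. If a vector encodes a configuration, then its image along any oriented edge of $\Gamma_M$, when defined, encodes an equivalent configuration. This is clear for the loops and for the edges of $\Gamma(P)$, and it holds for the edge from $q_1$ to $q_0$ because $M$ halts. So if $a_j$ is conjugate to $a_0$, the runs from $\kappa_j$ and $\kappa_0$ meet. As $0\in S$, the run from $\kappa_0$ is periodic. Hence the run from $\kappa_j$ reaches $\kappa_0$, and $j\in S$.
\end{proof}

\section{Case of power functions}\label{secpow}

We need the Solovay-Kitaev theorem in the following form \cite[Theorem 1.2]{Ku}. Suppose that a finite symmetric set generates a dense subgroup of a compact connected semisimple Lie group. Then, for $X\geq2$, every element lies within $1/X$ of a word of length at most $C(\log X)^C$. By lemma \ref{rotations} and \eqref{eqell}, in any decomposition containing $\Gamma(P)$ we get
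\begin{equation}\label{eqSK}
\ell(gx)\leq\ell(x)+C(\log X)^C\qquad\text{for }g\in SO(6)^k\times SO(m)\text{ and }|x|\leq X.
\end{equation}

\begin{proof}[Proof of the first part of theorem \ref{threal}]
Put $p=2/\alpha$, $\lambda=2^{1/p}$ and $\theta=\lambda^2=2^\alpha$. Iterated sums, iterated products and quotients of integers are computable in logarithmic space \cite{HAB}. Evaluating Taylor polynomials, we see that $\theta$ is logspace computable. So we can compute, in work space $O(\log r)$, integers $a_r$ with $|a_r-16^r\theta|\leq1$. The integers $d_r=a_r-16a_{r-1}$ satisfy $|d_r|\leq17$.

There is a printing machine $P$ which prints $d_1,d_2,\dots$ and which, up to the $r$th printing, makes at most $Cr^C$ steps and keeps its counters below $r+C$. To construct it, store $r$ and the position of the input head in counters, and cut the work tape into a fixed number of blocks, each coded by an integer below $r+C$. Let $\kappa_r$ be the configuration just after the $r$th printing, and put $E_r=\eps^2a_r16^{-r}$.

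As $E_r$ tends to $\eps^2\theta>0$, there is $s$ such that, for all $r\geq s$, inequality \eqref{eqenergy} holds with $E=E_r$ and $y=4^{-r}$ throughout the run from $\kappa_r$ to $\kappa_{r+1}$. Choose a rational vector $x$ such that $\eps x\in[\kappa_s,4^{-s},E_s]$, and let $q$ be its vertex. Then
$$N_q(x)^2=a_s16^{-s}+16^{-s}\chi(\kappa_s)=a_s16^{-s}+\sum_{r>s}d_r16^{-r}=\lambda^2.$$
Let $b\in V$ be the first basis vector of the reservoir. It is fixed by all maps \eqref{eqedge}, and $N_q(b)=1$. We claim that, at the vertex $q$,
\begin{equation}\label{eqclaim}
\ell(\lambda Xb)\leq\ell(Xx)+C(\log X)^C\qquad\text{for all }X\geq2.
\end{equation}

Take $r=s+\lceil\log_2X\rceil$. By the first point of lemma \ref{step}, a sequence of at most $Cr^C$ rotations and edge maps takes $\eps x$ to a vector $(u;z)$ which encodes $\kappa_r$, with $y=4^{-r}$ and energy $E_r$. All intermediate vectors are uniformly bounded. Since the counters of $\kappa_r$ are at most $r+C$, we have $|u|=O(2^{-r})$, and so $|z|=\eps\lambda+O(2^{-r})$. One more rotation brings this vector within $O(1/X)$ of $\eps\lambda b$. Now multiply the whole sequence by $X/\eps$ and apply \eqref{eqell} and \eqref{eqSK}. Finally carry $\lambda Xb$ back to $q$ along boundedly many edges. This proves \eqref{eqclaim}.

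We now attach the snowflake vertex of \cite{BB}. Add a vertex with space $\R^2$ and three edges from it to $q$, defined on lines by
$$(1,0)\mapsto b,\qquad(0,1)\mapsto b,\qquad(1,1)\mapsto x.$$
In the new decomposition \eqref{eqclaim} holds with the same proof, and $\ell(Xx)\leq2\ell(Xb)+C$. So the numbers $l_i=\ell(\lambda^ib)$ satisfy $l_{i+1}\leq2l_i+Ci^C$ for $i\geq1$, whence $l_i\leq C2^i$.

Finally add a second vertex $\R^2$ as in the second point of lemma \ref{lower}, and let $G$ be the resulting group. Then $\delta_G(C2^i)\geq\lfloor\lambda^i\rfloor^2$, so $\delta_G\succeq n^\alpha$.

On the two new vertices, take the $p$-norm $(|x_1|^p+|x_2|^p)^{1/p}$. It equals $1$ on the basis vectors and $\lambda$ on $(1,1)$. Together with the $N_q$, it forms an invariant family of $p$-norms. Proposition \ref{norms} gives $\delta_G\preceq n^\alpha$.
\end{proof}

\section{Case of intermediate functions}\label{secint}

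\subsection{Translation systems}

A \textit{translation system} is a finite connected graph in which each oriented edge $e$ has a vector $\tau_e\in\Z^k$, a \textit{weight} $\omega_e\in\{0,\pm1\}$, and possibly a \textit{test} $x_j=r$ with $r\in\Z$. The edge acts on the vectors $x\in\Z^k$ which pass its test by $x\mapsto x+\tau_e$. We require that $\bar e$ has the opposite weight and acts by the inverse map. A \textit{walk} is a path together with an initial vector on which its edges can act successively. Let $P(n)$ be the largest total weight of a walk of length at most $n$.

The associated decomposition has vertex spaces $\R^k\oplus\R$ and edge maps
$$\varphi_e(x,y)=2^{\omega_e}(x+y\tau_e,\,y).$$
The map $\varphi_e$ is defined on $\{x_j=ry\}$ if $e$ has the test $x_j=r$, and everywhere otherwise.

\begin{proposition}\label{shadow}
Assume that every path of total weight at least $2$ contains a test of each coordinate. Then $\Delta(n)\leq Cn^42^{P(n)}\Delta(n/2)$ for $n\geq2$.
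\end{proposition}

\begin{proof}
Let $T\geq1$ bound the test values and the coordinates of all $\tau_e$. Put $B=n\Delta(n/2)$ and $\Theta=100Tn^2B$. Consider a pseudo-orbit $(x^{(i)},y_i)_{0\leq i\leq m}$ along $e_1\dots e_m$ as in lemma \ref{pseudo}. Let $Y=|y_b|$ be the maximum of the $|y_i|$. We first show that $Y\leq6\Theta2^{P(n)}$.

We may assume $Y\geq\Theta$. Let $a$ be the least index such that $|y_i|\geq\Theta$ for $a\leq i\leq b$. Then $a\geq1$ and $|y_a|\leq3\Theta$. Put $\tilde y_a=y_a$, and $\tilde y_i=2^{\omega_{e_i}}\tilde y_{i-1}$ for $a<i\leq b$. In this range $y_i/(2^{\omega_{e_i}}y_{i-1})$ is within $2B/\Theta$ of $1$. Therefore
$$|y_i/\tilde y_i-1|\leq\frac{4nB}\Theta=\frac1{25Tn}\qquad\text{and}\qquad|\tilde y_i|\geq\frac\Theta2.$$
So the vectors $\zeta^{(i)}=x^{(i)}/\tilde y_i$ satisfy
$$\|\zeta^{(i)}-\zeta^{(i-1)}-\tau_{e_i}\|_\infty\leq\frac1{25n}+\frac{2B}\Theta\leq\frac1{10n},$$
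and they pass the tests of the path up to an error of $1/25$. Round $\zeta^{(a)}$ to a nearest integer vector, and translate this vector successively by $\tau_{e_{a+1}},\dots,\tau_{e_b}$. The resulting integer vectors pass the tests up to an error of $\frac12+\frac1{10}+\frac1{25}<1$, hence exactly. So $e_{a+1}\dots e_b$ supports a walk, and its weight is at most $P(n)$. It follows that $Y\leq2|\tilde y_b|\leq6\Theta2^{P(n)}$.

Now fix a coordinate $j$. Just after its last test, or at time $0$ if it is never tested, it has absolute value at most $C(Y+B)$. By hypothesis, every subpath of the remaining path has weight at most $1$. Each remaining step therefore contributes at most $C(Y+B)$ to the final value. Hence $|x^{(m)}|\leq Cn(Y+B)$, which proves the proposition.
\end{proof}

\subsection{Register machines}

We use deterministic machines with registers in $\Z$. Each state carries at most one instruction, of one of four kinds. The machine stops if a requirement fails.
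\begin{itemize}
\item \textit{Add} a fixed vector to the registers.
\item \textit{Require} that $x_i=0$.
\item \textit{Gain}, leaving the registers unchanged.
\item \textit{Transfer}$(i,j;a,b)$, where $i\neq j$ and $a,b\geq1$. Require $x_j=0$ and write $x_i=as+r$ with $0\leq r<a$. Replace $(x_i,x_j)$ by $(0,bs)$, and go to a state which depends on $r$.
\end{itemize}
A transfer has \textit{cost} $|s|+2$, and the other instructions have cost $1$.

Such a machine defines a translation system. The first three kinds of instruction are single edges. A transfer uses an auxiliary vertex, with a loop which subtracts $a$ from $x_i$ and adds $b$ to $x_j$. This vertex has one entrance edge, with the test $x_j=0$. For each $0\leq r<a$ it has an exit edge, which tests $x_i=r$ and subtracts $r$ from $x_i$. Gain edges have weight $1$, and the other edges just described have weight $0$.

The proof of the next lemma is Post's argument \cite{Po}.

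\begin{lemma}\label{post}
The number $P(n)$ is the largest number of gains in a run of cost at most $n$, starting from an arbitrary configuration.
\end{lemma}

\begin{proof}
A run gives a walk whose length is its cost. Conversely, take a walk of positive weight. Without increasing its length or decreasing its weight, we may assume that it has no backtracking and that it begins and ends at states of the machine.

Each orbit of the loop at an auxiliary vertex is a line, which meets at most one entrance and one exit. So the walk is a sequence of instructions, each performed forwards or backwards at its stated cost. A backward instruction cannot be followed by a forward one, because by determinism this would be a backtracking. Hence the walk is a run followed by the reverse of a run, and the second part has non-positive weight.
\end{proof}

As in \cite{Mi,AC}, registers can be used as stacks. Reserve a register $x_0$ for transfers. A word $r_0\dots r_{l-1}$ over $\{1,2,3\}$, with top letter $r_0$, is stored as $\sum r_s4^s$. To push $r$ on $x_i$, perform Transfer$(i,0;1,4)$ and Transfer$(0,i;1,1)$, and add $r$. To pop, perform Transfer$(i,0;4,1)$, which reads the remainder $r$, and then Transfer$(0,i;1,1)$. If $r=0$, require $x_i=0$ and report that the stack is empty.

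On a stack of height $l$, these operations have cost between $c4^l$ and $C4^l$. If repeated popping of an arbitrary integer ends with the report that the stack is empty, then this integer was the code of a word.

\begin{proof}[Proof of the second part of theorem \ref{threal}]
We may assume $0\leq a_m\leq m$. Fix an integer $\nu\geq3/\eta$. A \textit{datum} $(l,i)$ consists of an integer $l\geq1$, its \textit{level}, and of an integer $0\leq i<2^m$, where $m=\nu l$. It is stored by spreading the $m$ binary digits of $i$, written with the letters $1$ and $2$, over $\nu$ stacks of height $l$. All other registers are zero. Our machine repeats the following \textit{round}.
\begin{enumerate}
\item For each register $x_j$ with $j\neq0$, perform Transfer$(j,0;1,1)$ and Transfer$(0,j;1,1)$. The states used here are used nowhere else.
\item Check that the registers store a datum. To do so, require the other registers to be zero, pop the $\nu$ stacks simultaneously onto spare stacks, and restore them. If the registers do not store a datum, this step is never completed.
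\item Compute $a_m$. Push $\lceil(m-a_m)/2\rceil$ letters on a separate stack, and pop them.
\item Replace $(l,i)$ by $(l,i+1)$ if $i+1<2^{a_m}$, and by $(l+1,0)$ otherwise. Empty the work stacks.
\item Gain, and return to step 1.
\end{enumerate}

Apart from the separate stack of step 3, a round is a computation in space $O(l)$ and time polynomial in $l$. Cut its binary work tape into a fixed number of blocks of $l$ cells, and hold each block in two stacks. The computation then uses stacks of height $l+O(1)$, so it costs at most $Cl^C4^l\leq C8^l$. The cost of the separate stack is comparable to $2^{m-a_m}$, and $2^{m-a_m}\geq c2^{\eta m}\geq c8^l$. Thus a complete round at level $l$ has cost comparable to $2^m/h(2^m)$.

Consider any run of cost at most $n$. Between two consecutive gains it performs a complete round. It performs at most $2^{a_m}$ complete rounds at level $l$, and also at most $Cnh(2^m)/2^m$ of them. By lemma \ref{post} and the growth conditions on $h$,
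$$P(n)\leq1+C\sum_{2^m\leq n}h(2^m)+Cn\sum_{2^m>n}\frac{h(2^m)}{2^m}\leq Ch(n).$$
On the other hand, the run starting from the datum $(1,0)$ completes level $l$ at total cost at most $C2^m$, with at least $2^{a_m}$ gains. So for large $n$ it makes at least $ch(n)$ gains within cost $n$.

At the terminal vertex of the gain edge, add a loop with zero translation, zero weight and no test. This does not change $P$. Let $G$ be the group of the resulting translation system.

The run from $(1,0)$, stopped just after a gain, takes a fixed vector $(x,1)$ to an integer vector $2^g(x',1)$ with $g\geq ch(n)$, along a path of length at most $n$. By \eqref{eqell} and the first point of lemma \ref{lower}, $\delta_G(Cn)\geq2^{ch(n)}$.

A path of weight at least $2$ crosses the gain edge twice in the positive direction, with no other crossing of this edge in between. Between these crossings it must traverse the whole chain of edges of step 1, which tests every register. So proposition \ref{shadow} applies, and gives $\log\Delta(n)\leq\log\Delta(n/2)+Ch(n)$. Since $h(n/2)\leq2^{-\eta}h(n)$ for large $n$, we get $\log\Delta(n)\leq Ch(n)$. Lemma \ref{upper} gives $\delta_G\preceq e^{Ch(n)}$.

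Finally, $h(Kn)\geq K^\eta h(n)$ for $K\geq1$ and large $n$, so the functions $e^{ch(n)}$ with $c>0$ are all equivalent. Hence $\delta_G\simeq e^{h(n)}$.
\end{proof}

\end{document}
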